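\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\house}[1]{\overline{|#1|}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}

\title{Long sums of squares in real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Pythagoras number of the ring of integers of a real abelian number field tends to infinity with the degree. This answers, for abelian fields, a question of Daans, Gajovi\'c, Man, and Yatsyna. For the real cyclotomic fields we also find the exponent of growth: in degree $d$, the Pythagoras number is $d^{1+o(1)}$. The lower bound persists in every larger real abelian field, and so the ring of all real cyclotomic integers has infinite Pythagoras number.
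\end{abstract}

\section{Introduction}

More than a century after Siegel \cite{Si} proved that four squares suffice in every number field, Daans, Gajovi\'c, Man, and Yatsyna \cite{DGMY} described the situation for rings of integers as follows: \textit{``We do not know, for totally real number fields $K$, whether $\cP(\co_K)$ must grow with the degree $[K:\Q]$, in fact, we know almost nothing about the expected behaviour of $\cP(\co_K)$ as $[K:\Q]$ grows.''} Here $\cP(R)$ is the \textit{Pythagoras number} of a ring $R$, i.e., the least $r\le\infty$ such that every sum of squares in $R$ is a sum of $r$ squares.

Exact values are known in small degrees, for example for quadratic fields \cite{Pe} and for families of cubic and biquadratic fields \cite{Ti, KRS}. Kala--Yatsyna \cite[Corollary~3.3]{KY1} bounded $\cP(\co_K)$ in terms of the degree $d$ alone; combined with the work of Beli--Chan--Icaza--Liu \cite{BCIL}, their bound reads $\exp(O(\sqrt d))$. In the opposite direction, Scharlau \cite{Sc} showed that $\cP(\co_K)$ is unbounded along a suitably chosen tower of multiquadratic fields. Further multiquadratic towers were treated in \cite{DGMY}, together with the real cyclotomic fields of conductor $p^m$ for a prime $p\equiv1\pmod 4$, where $m-1$ squares are shown to be necessary. These lower bounds are logarithmic in the degree, and each of them depends on a particular tower of subfields.

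In this article we answer the question for all abelian fields, with no assumption on their subfields or conductors.

\begin{theorem}\label{thm:ab}
There is an absolute constant $c>0$ such that every real abelian number field $K$ of degree $d\ge 3$ satisfies
\[\cP(\co_K)\ge c\left(\frac{\log d}{\log\log d}\right)^{1/2}.\]
\end{theorem}

The proof rests on two restrictions that hold in any totally real number field with $\cP(\co_K)=r$. The logarithm of the number of integers of house at most $X$ grows no faster than $(\log X)^{10r}$ (Proposition~\ref{pr:growth}), and the subfield generated by small integers can increase at fewer than $r$ well-separated scales (Proposition~\ref{pr:chain}). We then show that an abelian field of large degree cannot satisfy both.

For the real cyclotomic fields $K_N=\Q(\zeta_N+\zeta_N^{-1})$ we can say much more. Let $\co_N$ be the ring of integers of $K_N$, and let $\nu(N)$ be the number of distinct prime factors of $N$.

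\begin{theorem}\label{thm:cyc}
For all $N\ge3$ we have, with absolute implied constants,
\[\frac{N}{24^{\nu(N)}(\log N)^3}\ll \cP(\co_N)\ll N\log N.\]
In particular, $\cP(\co_N)=d^{1+o(1)}$, where $d=[K_N:\Q]$.

The lower bound also holds for $\cP(\co_K)$, where $K$ is any real abelian field, of finite or infinite degree, that contains $K_N$.
\end{theorem}

This is the combination of Theorems~\ref{thm:lower} and~\ref{thm:upper} with the standard estimates $24^{\nu(N)}=N^{o(1)}$ and $\varphi(N)=N^{1-o(1)}$. Its last sentence immediately gives the following.

\begin{corollary}\label{cor:inf}
If a real abelian field $K$ contains $K_N$ for infinitely many $N$, then $\cP(\co_K)=\infty$. This applies to the maximal real abelian extension of $\Q$, and to $\bigcup_m K_{p^m}$ for every prime $p$.
\end{corollary}

For $\bigcup_m K_{p^m}$ with $p\equiv1\pmod4$, this is \cite[Theorem~1.2]{DGMY}. We also obtain a quantitative form (Corollary~\ref{cor:poly}) of the theorem of Choi--Dai--Lam--Reznick \cite{CDLR} that $\cP(\Z[X])=\infty$.

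Section~\ref{s:gen} fixes the notation. Sections~\ref{s:count} and~\ref{s:sub} establish the two general restrictions, from which we deduce Theorem~\ref{thm:ab} in Section~\ref{s:ab}. The two bounds of Theorem~\ref{thm:cyc} are proved in Sections~\ref{s:low} and~\ref{s:up}, which depend only on Section~\ref{s:gen}.

Some questions are left open. We do not decide whether the Pythagoras number must grow for non-abelian fields, and we have no reason to think that the rate in Theorem~\ref{thm:ab} is optimal. We expect that $\cP(\co_K)=\infty$ for \textit{every} real abelian field of infinite degree. This does not follow from Theorem~\ref{thm:ab}, because a sum of squares may become shorter in a larger field.

\section{Generalities}\label{s:gen}

Let $K$ be a totally real number field of degree $d$, and let $\sigma$ run over its embeddings into $\R$. We write $\Nr(x)=\prod_\sigma\sigma(x)$ for the norm and $\house{x}=\max_\sigma|\sigma(x)|$ for the \textit{house} of $x\in K$. If $\alpha$ is a sum of squares in $\co_K$, its \textit{length} $\ell(\alpha)$ is the least number of squares needed. Thus $\cP(\co_K)$ is the largest length, and it is finite \cite[Corollary~3.3]{KY1}. All constants implied by $\ll$ and $O(\cdot)$ are absolute.

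We need one more measure of size. For $x\in K$ and totally nonnegative $\alpha\in K$, put
\[S(x)=\frac1d\sum_\sigma|\sigma(x)|^{1/2},\qquad S^*(\alpha)=\frac1d\sum_\sigma\sigma(\alpha)^{1/4}.\]
Both functions are subadditive, $S^*(x^2)=S(x)$, and both are at least $1$ on nonzero integers by the inequality between the arithmetic and geometric means. Clearly
\begin{equation}\label{eq:Shouse}
S(x)^2\le\house{x}\le d^2S(x)^2,
\end{equation}
so that only finitely many integers have $S(x)$ below a given bound. For totally nonnegative $\alpha,\beta$, Minkowski's inequality with exponent $1/4$ states that
\begin{equation}\label{eq:mink}
S^*(\alpha+\beta)^4\ge S^*(\alpha)^4+S^*(\beta)^4.
\end{equation}

\begin{lemma}\label{lem:box}
Let $I_\sigma$ be intervals whose lengths have geometric mean $X>0$. There are at most $(X+1)^d$ elements $x\in\co_K$ such that $\sigma(x)\in I_\sigma$ for all $\sigma$.
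\end{lemma}

\begin{proof}
Cut each interval into $\lfloor X\rfloor+1$ equal parts. The difference of two integers in the same cell has norm less than $1$ in absolute value, and so it is zero.
\end{proof}

We put $\zeta_N=e^{2\pi i/N}$ and denote by $\mu_N$ the group of $N$-th roots of unity. For the basic facts on cyclotomic and abelian fields, including the conductor--discriminant formula, see \cite{Wa}. The only deeper result that we use is due to Loxton.

\begin{theorem}[{\cite{Lo}}]\label{thm:lox}
For every $\kappa>\log2$ there is $c_\kappa>0$ with the following property. If a cyclotomic integer $x$ is a sum of $n\ge3$ roots of unity and of no fewer, then
\[\house{x}^{\,2}\ge c_\kappa\, n\exp(-\kappa\log n/\log\log n).\]
\end{theorem}

\begin{corollary}\label{cor:lox}
Every $x\in\Z[\zeta_N]$ of house at most $X$, where $X\ge1$, is a sum of $O(X^3)$ elements of $\pm\mu_N$.
\end{corollary}

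\begin{proof}
By Theorem~\ref{thm:lox}, $x$ is a sum of $n\ll X^3$ elements of $\pm\mu_M$ for some multiple $M$ of $N$. Suppose that a prime $p$ divides $M/N$, and let $M'=M/p$. Put $\eta=\zeta_M$ if $p\mid M'$, and $\eta=\zeta_p$ otherwise. Then $x=\sum_{j=0}^{p-1}z_j\eta^j$, where the $z_j$ are sums of elements of $\pm\mu_{M'}$ with $n$ terms in total. As $x\in\Q(\zeta_{M'})$, we have $x=z_0$ in the first case and $x=z_0-z_1$ in the second. So we can replace $M$ by $M'$ without increasing $n$, and repeat until $M=N$.
\end{proof}

\section{Counting integers of small house}\label{s:count}

In this section and the next, $K$ is any totally real number field, $d$ is its degree, and $r=\cP(\co_K)$. For integers $n\ge0$ let
\[h(n)=\log\#\{x\in\co_K:\house{x}\le2^n\}.\]
By Lemma~\ref{lem:box} we have $0<h(n)\le d\log(2^{n+1}+1)$.

Translating $b$ by a rational integer $a$ adds the linear term $2ab$ to its square. We use these terms to write many different integers as differences of two small sums of squares.

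\begin{lemma}\label{lem:incr}
For $n\ge32$ we have
\[h(n+1)-h(n)\le\frac{5r}{n}\,h\big(n+\lfloor\log_2n\rfloor\big).\]
\end{lemma}

\begin{proof}
Among the integers of house at most $2^{n+1}$, choose a set $B$ containing one element from each class modulo $4\co_K$ that occurs. If two such integers $x,x'$ are congruent, then $(x-x')/4$ is an integer of house at most $2^n$. Therefore $\log\#B\ge h(n+1)-h(n)$.

Let $J=\lfloor n/2\rfloor$. The $(\#B)^J$ sums $z=\sum_{j=0}^{J-1}4^jb_j$ with $b_j\in B$ are distinct, since successive reduction modulo $4$ recovers $b_0,b_1,\dots$ from $z$. We have
\[2z=\sum_{j=0}^{J-1}(b_j+4^j)^2-\sum_{j=0}^{J-1}b_j^2-\sum_{j=0}^{J-1}16^j.\]
Each of the first two sums has house at most $4^{n+2}J$ and can be rewritten as $y_1^2+\dots+y_r^2$ with $y_i\in\co_K$. Necessarily
\[\house{y_i}\le2^{n+2}\sqrt J\le 2^{n}\cdot\frac n2\le2^{n+\lfloor\log_2n\rfloor}.\]
The $2r$ integers so obtained determine $z$, whence $J\log\#B\le2r\,h(n+\lfloor\log_2n\rfloor)$. Finally, $2/J\le5/n$.
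\end{proof}

\begin{prop}\label{pr:growth}
Let $n_0=1000r^2$. For all integers $n_2\ge n_1\ge n_0$ we have
\[h(n_2)\le(n_2/n_1)^{10r}h(n_1).\]
\end{prop}

\begin{proof}
Put $a=10r$. As $h(m)/m^a$ is positive and tends to $0$, it attains a maximum on the integers $m\ge n_1$. We must show that this happens at $m=n_1$. Suppose instead that it happens at $m=n+1$ with $n\ge n_1$, and let $\lambda=\lfloor\log_2n\rfloor$. Since $\log_2n_0\le10r$, we have $n/\log_2n\ge100r$, and so $a\le a\lambda\le n/10$. By maximality,
\[h(n)\le\Big(\frac n{n+1}\Big)^ah(m)\le\frac{n}{n+a}\,h(m),\qquad h(n+\lambda)\le\Big(1+\frac\lambda n\Big)^ah(m)\le e^{1/10}h(m).\]
Lemma~\ref{lem:incr} now gives
\[\frac{9r}n\le\frac a{n+a}\le\frac{h(m)-h(n)}{h(m)}\le\frac{5e^{1/10}r}{n}<\frac{6r}n,\]
which is absurd.
\end{proof}

\section{Subfields generated by small integers}\label{s:sub}

Following Scharlau \cite{Sc}, we lengthen a sum of squares by adding the square of a much larger element from outside a subfield. As in \cite[proof of Theorem~3.2]{KY2}, the subfield will be the one generated by small integers, and we use that some term of any representation must lie outside it. Measuring size by $S$ rather than by the trace or the house makes the step work in an arbitrary field.

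\begin{lemma}\label{lem:step}
Let $F\subsetneq K$ be a subfield and let $s$ be the minimum of $S$ on $\co_K\setminus F$. Suppose that $0\ne\alpha\in F$ is a sum of squares in $\co_K$ and that $S^*(\alpha)\le10^{-4}s$. Then there is a sum of squares $\alpha'$ in $\co_K$ with
\[\ell(\alpha')\ge\ell(\alpha)+1\quad\text{ and }\quad S^*(\alpha')\le2s.\]
\end{lemma}

\begin{proof}
Write $\ve=10^{-4}$; note that $1\le S^*(\alpha)\le\ve s$. Take $x_0\in\co_K\setminus F$ with $S(x_0)=s$. As $(x_0+1)^2-x_0^2\notin F$, we can choose $x\in\{x_0,x_0+1\}$ with $x^2\notin F$. Then $S(x)\le(1+\ve)s$. The element $\alpha'=\alpha+x^2$ does not lie in $F$, and $S^*(\alpha')\le(1+2\ve)s$.

Let $\alpha'=y_1^2+\dots+y_m^2$ with $y_j\in\co_K$. One of the $y_j$, say $y=y_1$, lies outside $F$, so that $S(y)\ge s$. For $\beta=y_2^2+\dots+y_m^2$, inequality \eqref{eq:mink} yields
\[S^*(\beta)^4\le\big((1+2\ve)^4-1\big)s^4\le(s/4)^4.\]
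In particular $S(y_j)<s$ for $j\ge2$. These $y_j$ therefore lie in $F$, and so does $\beta$.

Put $u=y-x$ and $v=y+x$, so that $uv=\alpha-\beta\in F$. Assume that $uv\ne0$. If one of $u,v$ belonged to $F$, then both would, and hence so would $x$. Thus $S(u),S(v)\ge s$. On the other hand, the smaller of $|\sigma(u)|,|\sigma(v)|$ is at most $|\sigma(uv)|^{1/2}$, and the larger exceeds it by at most $2|\sigma(x)|$. It follows that
\[|\sigma(u)|^{1/2}+|\sigma(v)|^{1/2}\le\sqrt2\,|\sigma(x)|^{1/2}+2|\sigma(\alpha-\beta)|^{1/4}.\]
Averaging over $\sigma$, we arrive at the contradiction
\[2s\le\sqrt2\,S(x)+2S^*(\alpha)+2S^*(\beta)\le\Big(\sqrt2(1+\ve)+2\ve+\frac12\Big)s<2s.\]
Hence $uv=0$, that is, $\alpha=\beta$ is a sum of $m-1$ squares.
\end{proof}

For $T\ge1$, let $E(T)$ be the subfield of $K$ generated by all $x\in\co_K$ with $S(x)\le T$.

\begin{prop}\label{pr:chain}
Let $T_0\ge2\cdot10^4$. As long as $E(T_i)\ne K$, let $s_i>T_i$ be the minimum of $S$ on $\co_K\setminus E(T_i)$, and put $T_{i+1}=s_i^2$. Then $E(T_i)=K$ for some $i\le r-1$.
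\end{prop}

\begin{proof}
It suffices to construct, whenever $T_i$ is defined, a sum of squares $\alpha_i$ with $\ell(\alpha_i)\ge i+1$ and $S^*(\alpha_i)\le10^{-4}T_i$. We start with $\alpha_0=1$. Given $\alpha_i$, every term $y^2$ in a representation of it has $S(y)\le T_i$, and so $\alpha_i\in E(T_i)$. If $E(T_i)\neq K$, then Lemma~\ref{lem:step} provides $\alpha_{i+1}$ of greater length with $S^*(\alpha_{i+1})\le2s_i\le10^{-4}T_{i+1}$.
\end{proof}

\section{The abelian case}\label{s:ab}

Now let $K$ be real abelian of degree $d\ge3$ with Galois group $G$, and put $L=\lceil3\log_2d\rceil$. The commutativity of $G$ enters through the next two lemmas.

\begin{lemma}\label{lem:span}
Let $Y\subset K$ be a $G$-stable set containing $1$. The field $\Q(Y)$ is spanned over $\Q$ by the products of $L$ elements of $Y$.
\end{lemma}

\begin{proof}
Identify $K\otimes_\Q\C$ with the algebra of complex functions on $G$, on which $G$ acts by translation. The complex span of $Y$ is $G$-stable, and so it is spanned by a set $A\ni1$ of characters of $G$. As this representation is defined over $\Q$, the set $A$ contains, together with any $\chi$, all the generators of the cyclic group $\langle\chi\rangle$.

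The products of $L$ elements of $Y$ have the same complex span as the products of $L$ elements of $A$, while $\Q(Y)\otimes\C$ is spanned by the group $\langle A\rangle$. This group has order at most $d$, and so it is generated by at most $\log_2d$ elements of $A$. It remains to see that every element of $\Z/n\Z$ is a sum of at most three units. Modulo an odd prime power, every residue is both a sum of two units and a sum of three units. Modulo a power of $2$, even residues are sums of two units and odd residues are sums of three. We conclude by the Chinese remainder theorem.
\end{proof}

\begin{lemma}\label{lem:few}
For $n\ge1$ we have $h(n)\ll16^n\log d$.
\end{lemma}

\begin{proof}
Let $X=2^n$ and take $x\in\co_K$ with $\house x\le X$. Let $m$, $\Delta$, and $N$ be the degree, discriminant, and conductor of $\Q(x)$. Lemma~\ref{lem:span}, applied to the set consisting of $1$ and the conjugates of $x$, gives a $\Q$-basis of $\Q(x)$ formed by integers of house at most $X^L$. Hence $\Delta\le(mX^{2L})^m$ by Hadamard's inequality.

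If $q$ is a prime power exactly dividing $N$, then the characters of $\Q(x)$ whose conductor is not divisible by $q$ form a proper subgroup. The conductor--discriminant formula thus shows that $\Delta\ge N^{m/2}$, and so $N\le N_0$, where $N_0=d^2X^{4L}$. By Corollary~\ref{cor:lox} there are at most $N_0(2N_0+1)^{O(X^3)}$ possibilities for $x$. Therefore $h(n)\ll X^3\log X\log d$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:ab}$]
Let $r=\cP(\co_K)$ and $n_0=1000r^2$. We first observe that
\begin{equation}\label{eq:many}
h(10Ln)\ge[E(T):\Q]\,n\log2\qquad\text{whenever }2^n\ge d\text{ and }1\le T\le2^{3n}.
\end{equation}
Indeed, the integers with $S(x)\le T$ form a $G$-stable set, and by \eqref{eq:Shouse} they have house at most $d^2T^2\le2^{8n}$. By Lemma~\ref{lem:span}, $E(T)$ has a $\Q$-basis of integers of house at most $2^{8Ln}$. The linear combinations of this basis with coefficients in $\{0,1,\dots,2^n-1\}$ have house at most $2^{10Ln}$, which proves \eqref{eq:many}.

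Apply Proposition~\ref{pr:chain} with $T_0=2^{n_0}d$, and write $d_i=[E(T_i):\Q]$. To bound $d_0$, we use \eqref{eq:many} with $n=Ln_0$. Together with Proposition~\ref{pr:growth} and Lemma~\ref{lem:few}, it gives
\begin{equation}\label{eq:d0}
d_0\le h(10L^2n_0)\le(10L^2)^{10r}h(n_0)\ll(10L^2)^{10r}\,16^{1000r^2}\log d.
\end{equation}

Next suppose that $E(T_i)\ne K$, and let $n=\lfloor\log_2s_i\rfloor$. As $s_i>T_0$, we have $n\ge n_0$ and $2^n\ge d$; moreover $T_{i+1}=s_i^2\le2^{3n}$. An integer of house at most $2^n$ has $S(x)\le2^{n/2}<s_i$, and so it lies in $E(T_i)$. Lemma~\ref{lem:box} for this field gives $h(n)\le2d_i\,n\log2$. By \eqref{eq:many} and Proposition~\ref{pr:growth},
\[d_{i+1}\,n\log2\le h(10Ln)\le(10L)^{10r}h(n),\]
and therefore $d_{i+1}\le2(10L)^{10r}d_i$.

The chain reaches $K$ in fewer than $r$ steps, so that $d\le2^r(10L)^{10r^2}d_0$. In view of \eqref{eq:d0}, we get $\log d\ll r^2\log(10L)\ll r^2\log\log d$.
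\end{proof}

\section{$N$-th roots of unity: the lower bound}\label{s:low}

Throughout this section, $q$ runs over the prime powers exactly dividing $N$. For a vector $a=(a_q)\in\Z^{\nu(N)}$ put $\xi_a=\prod_q\zeta_q^{a_q}$, and let
\[\cA=\{a: 3\mid a_q\text{ and }|a_q|<q/8\text{ for all }q\}.\]
To a set $Z\subset\cA$ we attach the element $x(Z)=\sum_{a\in Z}(\xi_a+\xi_{-a})$ of $\co_N$.

We first show that sums of squares of such elements can be rewritten only by regrouping the roots of unity and multiplying them by powers of $i$. Reduction modulo $2$, and a linear functional whose value on a square is a sum of squared differences of coefficients, already appear in \cite[Section~3.2]{DGMY} for prime power conductors. We use several functionals of this kind simultaneously.

\begin{prop}\label{pr:rigid}
Let $Z\subset\cA$ satisfy $Z\cap(-Z)=\emptyset$, and let $Z_1,\dots,Z_b$ be a partition of $Z$. Suppose that
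\[x(Z_1)^2+\dots+x(Z_b)^2=y_1^2+\dots+y_R^2\]
for some real cyclotomic integers $y_j$. Then there are indices $j(a)\in\{1,\dots,R\}$ and elements $\ve_a\in\mu_4$, for $a\in Z$, such that
\[y_j=\sum_{a\in Z,\ j(a)=j}(\ve_a\xi_a+\overline{\ve_a}\,\xi_{-a})\qquad\text{for all }j.\]
\end{prop}

\begin{proof}
Choose a multiple $M$ of $4N$ such that all $y_j$ lie in $\Z[\zeta_M]$. Let $Q$ be the set of products $\prod_p\zeta_p^{e_p}$ over the odd primes $p\mid M$, with exponents $e_p\in\{0,1,2\}$.

\medskip
\textbf{Step 1.} \textit{The cosets $\mu_4\xi_a\eta$, for $a\in\cA$ and $\eta\in Q$, are pairwise distinct.}

Suppose that $\mu_4\xi_a\eta=\mu_4\xi_{a'}\eta'$. We compare the $p$-primary components, where $q$ is a power of $p$; recall that $|a_q-a'_q|<q/4$. If $p=2$, then $q\mid4(a_q-a_q')$, and if $p=3$, then $q\mid3(a_q-a'_q)$. In both cases $a_q=a'_q$. If $p\ge5$, then $a_q-a'_q\equiv kq/p\pmod q$ for some $|k|\le2$, and this is an equality because $q/4+2q/5<q$. The left-hand side is divisible by $3$, and so $k=0$. Thus $a=a'$, and then $\eta=\eta'$, since both have odd order.

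\medskip
\textbf{Step 2.} \textit{Passing to the group ring.}

We regard elements $f$ of $\Z[\mu_M]$ as integer-valued functions on $\mu_M$, write $[\xi]$ for the basis elements, and put $\|f\|^2=\sum_\xi f(\xi)^2$. Let
\[g_0=\prod_{p\mid M}(1-[\zeta_p]),\qquad g_p=(1+[\zeta_p])g_0\quad\text{for odd primes }p\mid M.\]
Below, the index $t$ stands for $0$ or for one of these odd primes. Each $g_t$ takes the values $\pm1$ on a set $\pm Q_t$ with $Q_t\subset Q$, and vanishes elsewhere. In $Q_0$ all the exponents run over $\{0,1\}$; in $Q_p$, the exponent of $\zeta_p$ runs over $\{0,2\}$ instead.

For $x\in\Z[\zeta_M]$, choose a preimage $\tilde x\in\Z[\mu_M]$ and put $\Phi_t(x)=g_t\tilde x$. The character $\xi\mapsto\xi^k$ annihilates $g_0$ exactly when $\gcd(k,M)>1$, and for the other $k$ it sends $\tilde x$ to a conjugate of $x$. Therefore $\Phi_t(x)$ does not depend on $\tilde x$, and $\Phi_0$ is injective. By Parseval's identity, $\|\Phi_t(x)\|^2$ is a fixed linear combination of the squared absolute values of the conjugates of $x$. As $y_j$ and $x(Z_j)$ are totally real, we deduce that
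\begin{equation}\label{eq:energy}
\sum_{j=1}^R\|\Phi_t(y_j)\|^2=\sum_{j=1}^b\|\Phi_t(x(Z_j))\|^2=2\cdot\#Q_t\cdot\#Z^\pm,
\end{equation}
where $Z^\pm=Z\cup(-Z)$; the second equality follows from Step~1. Note also that every function $f$ in the image of $\Phi_t$ satisfies $f(-\xi)=-f(\xi)$.

\medskip
\textbf{Step 3.} \textit{Parity.}

The element $z=x(Z)-\sum_jy_j$ satisfies $z^2\equiv0\pmod2$, and so $z=(1+i)z'$ with $z'\in\Z[\zeta_M]$. For $f=\Phi_t(z)$ and $f'=\Phi_t(z')$ we then have $f(\xi)=f'(\xi)+f'(-i\xi)$, whence $f(\xi)+f(i\xi)=2f'(\xi)$ is even.

Call a coset of $\mu_4$ \textit{$t$-marked} if it contains a point $\xi=\xi_a\eta$ with $a\in Z^\pm$ and $\eta\in Q_t$. The function $\Phi_t(x(Z))$ equals $\pm1$ at such a point $\xi$ and $0$ at $i\xi$. Consequently
\[\sum_j\big(\Phi_t(y_j)(\xi)+\Phi_t(y_j)(i\xi)\big)\equiv1\pmod2,\]
and so each $t$-marked coset contributes at least $2$ to the left-hand side of \eqref{eq:energy}. There are $\#Q_t\cdot\#Z^\pm$ such cosets, so equality must hold throughout. Thus all the $\Phi_t(y_j)$ vanish outside the $t$-marked cosets. On each $t$-marked coset exactly one of them is nonzero, and its only nonzero values there are $1$ and $-1$, at two opposite points.

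\medskip
\textbf{Step 4.} \textit{Comparing different values of $t$.}

Put $f_j=\Phi_0(y_j)$. Let $\xi\in\mu_4\xi_a\eta$, where $a\in Z^\pm$ and $\eta\in Q_0$ has exponent $e_p=0$. By Step~1, the coset of $\xi\zeta_p$ is not $p$-marked. Hence
\begin{equation}\label{eq:sign}
f_j(\xi\zeta_p)+f_j(\xi)=\Phi_p(y_j)(\xi\zeta_p)=0.
\end{equation}
So $f_j$ is determined by its values on the cosets $\mu_4\xi_a$. For $a\in Z^\pm$, let $j(a)$ and $\ve_a\in\mu_4$ be the unique elements with $f_{j(a)}(\ve_a\xi_a)=1$. The function $\sum_{a\in Z^\pm,\,j(a)=j}\Phi_0(\ve_a\xi_a)$ is supported on the $0$-marked cosets, satisfies the relations \eqref{eq:sign}, and agrees with $f_j$ on every $\mu_4\xi_a$. It therefore equals $f_j$, and
\[y_j=\sum_{a\in Z^\pm,\ j(a)=j}\ve_a\xi_a.\]
Finally, comparing $\Phi_0(y_j)$ with $\Phi_0(\overline{y_j})$ shows that $j(-a)=j(a)$ and $\ve_{-a}=\overline{\ve_a}$.
\end{proof}

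It remains to show that partitions into many parts give more distinct sums of squares than partitions into few parts can. We shall recover the partition from the cross terms, in the way that one decodes a superimposed code \cite{KS}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $N\ge3$, some sum of squares in $\co_N$ is not a sum of fewer than
\[\frac{cN}{24^{\nu(N)}(\log N)^3}\]
squares of real cyclotomic integers.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Then so is the largest prime power $q_0$ dividing $N$. Let $t=\lfloor(q_0-1)/96\rfloor\ge q_0/200$ and
\[U=\{a\in\cA:3t<a_{q_0}\le6t\},\qquad V=\{a\in\cA:9t<a_{q_0}\le12t\}.\]
Each of the other coordinates $a_q$ takes at least $q/24$ values, and at least one. So $U$ and $V$ have the same cardinality $n$, which is large and satisfies $N/24^{\nu(N)}\ll n\le N$. Put
\[m=\lceil3\log n\rceil,\qquad k=\Big\lfloor\frac n{4m}\Big\rfloor,\qquad b=\Big\lfloor\frac n{4m^3}\Big\rfloor.\]

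We choose disjoint sets $U_1,\dots,U_b\subset U$ of size $m$ such that all the differences $u-u'$, with $u\ne u'$ in the same set, are distinct. This can be done one element at a time. A new element $u$ of $U_j$ has to avoid the elements already used, the sums of an element of $U_j$ and an existing difference, and the solutions of $2u=u'+u''$ with $u',u''\in U_j$. These are at most $bm+bm^3+m^2<n$ values. As a consequence, the translates $v+U_j$ and $v'+U_{j'}$ have at most one common point whenever $(v,j)\ne(v',j')$.

By a \textit{configuration} we mean a set $C$ of $k$ pairs $(v,j)\in V\times\{1,\dots,b\}$ with distinct first entries. There are $\binom nkb^k$ configurations. For each of them let
\[Z_j=U_j\cup\{v:(v,j)\in C\},\qquad\alpha_C=\sum_{j=1}^bx(Z_j)^2,\qquad D_C=\bigcup_{(v,j)\in C}(v+U_j).\]
Expanding the squares expresses $\alpha_C$ as a sum of terms $\xi_e$ with $|e_q|<q/4$ for all $q$. As $q/2\le\varphi(q)$, the roots of unity $\xi_e$ with such $e$ are linearly independent over $\Q$. A term with $12t<e_{q_0}\le18t$ occurs exactly when $e=u+v$, where $u\in U$ and $v\in V$ lie in the same $Z_j$. Thus $\alpha_C$ determines $D_C$.

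Call $C$ \textit{good} if $v+U_j\subset D_C$ holds for no pair $(v,j)\in V\times\{1,\dots,b\}$ outside $C$. A good configuration is recovered from $D_C$, so distinct good configurations give distinct elements $\alpha_C$. Let us check that at least half of all configurations are good. Choose $C$ uniformly at random, with its pairs $(v_1,j_1),\dots,(v_k,j_k)$ in random order, and fix a pair $(v,j)$. If $(v,j)\notin C$ and $v+U_j\subset D_C$, then the $m$ points of $v+U_j$ are covered by translates $v_l+U_{j_l}$ with $m$ distinct indices $l$. There are at most $k^m$ ways to assign the indices to the points. Given this assignment and all the $j_l$, each of the $m$ elements $v_l$ concerned is confined to $m$ values. The probability of the event is therefore at most
\[\Big(\frac{km}{n-m}\Big)^m\le3^{-m}\le n^{-3}.\]
Summing over the $nb\le n^2$ pairs $(v,j)$ proves the claim.

Now suppose that every $\alpha_C$ is a sum of $R$ squares of real cyclotomic integers. The set $Z=\bigcup_jZ_j$ has $k+bm$ elements and can be chosen in $\binom nk$ ways. By Proposition~\ref{pr:rigid}, each choice of $Z$ leaves at most $(4R)^{k+bm}$ possibilities for $\alpha_C$. Hence
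\[(4R)^{k+bm}\ge\tfrac12\,b^k.\]
As $bm/k\le2/m$ and $b^{2/m}\le e^{2/3}<2$, we conclude that $4R\ge\frac12b^{1-2/m}\ge b/4$. Thus $R\gg n/(\log N)^3$, as required.
\end{proof}

\begin{corollary}\label{cor:poly}
For every $n\ge2$ there is a sum of squares in $\Z[X]$ of degree at most $n$ that requires $\gg n/(\log n)^3$ squares.
\end{corollary}

\begin{proof}
We may assume that $n$ is large. Take a prime $N$ between $n$ and $2n$. Each $x(Z_j)$ above is an integer polynomial of degree less than $N/8$ in $\zeta_N+\zeta_N^{-1}$. So each $\alpha_C$ is the image of a sum of squares in $\Z[X]$ of degree less than $n$, and a representation of this polynomial specializes to one of $\alpha_C$.
\end{proof}

\section{$N$-th roots of unity: the upper bound}\label{s:up}

Let $N\ge3$, $d=[K_N:\Q]$, and $\omega_a=\zeta_N^a+\zeta_N^{-a}$. We start with the elements whose conjugates are nearly equal.

\begin{lemma}\label{lem:flat}
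Let $\gamma\in\co_N$, and suppose that $\house{\gamma-c}\le c/N^2$ for some positive rational integer $c$. Then $4\gamma$ is a sum of $8N+4$ squares in $\co_N$.
\end{lemma}

\begin{proof}
The roots of unity $\xi_e$ with $0\le e_q<\varphi(q)$ form a $\Z$-basis of $\Z[\zeta_N]$. Consider their Gram matrix for the form $\mathrm{Tr}_{\Q(\zeta_N)/\Q}(x\bar y)/\varphi(N)$. It is the tensor product, over the primes $p\mid N$, of block diagonal matrices with blocks $(pI-J)/(p-1)$ of size $p-1$, where $J$ is the all-ones matrix. Its least eigenvalue is $\prod_p(p-1)^{-1}\ge1/N$. By the Cauchy--Schwarz inequality, we can therefore write
\[\gamma-c=\sum_{a\bmod N}c_a\zeta_N^a\quad\text{ with }\quad c_a\in\Z,\quad\sum_a|c_a|\le N\,\house{\gamma-c}\le\frac cN.\]
As $\gamma$ is real, $4\gamma=4c+\sum_a2c_a\omega_a$. From $\sum_{a\bmod N}\omega_a^2=2N$ we get
\[2N+1\pm2\omega_a=(1\pm\omega_a)^2+\sum_{a'\ne a}\omega_{a'}^2.\]
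Choose the sign to be that of $c_a$. Then
\[4\gamma=\Big(4c-(2N+1)\sum_a|c_a|\Big)+\sum_a|c_a|\,(2N+1\pm2\omega_a),\]
and the first bracket is nonnegative. Thus $4\gamma$ is a combination of $2N+1$ squares with nonnegative integer coefficients, and Lagrange's four-square theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
We have $\cP(\co_N)\ll N\log N$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Let $\alpha\ne0$ be a sum of squares in $\co_N$ and put $X=\Nr(\alpha)^{1/d}$.

\medskip
\textbf{Case $X\le N^{42}$.} We use the exchange argument of Eisenbrand--Shmonin \cite{ES}. Write $\alpha=\sum_{j=1}^kn_jz_j^2$ with nonzero $z_j\in\co_N$, positive integers $n_j$, and $k$ minimal. The $2^k$ subset sums of $z_1^2,\dots,z_k^2$ are distinct. For otherwise two disjoint nonempty sets $I,I'$ give the same sum, and we can reduce $k$ by subtracting $\min_{j\in I}n_j$ from the coefficients in $I$ and adding it to those in $I'$. Every subset sum $\beta$ satisfies $0\le\sigma(\beta)\le\sigma(\alpha)$ for all $\sigma$, and so $2^k\le(X+1)^d$ by Lemma~\ref{lem:box}. Hence $\ell(\alpha)\le4k\ll d\log N$.

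\medskip
\textbf{Case $X>N^{42}$.} Put $w_\sigma=(\sigma(\alpha)/X)^{1/2}$, so that $\prod_\sigma w_\sigma=1$. Embed $\co_N$ in $\R^d$, equipped with the norm $|v|_w=\max_\sigma|v_\sigma|/w_\sigma$. For every nonzero $y\in\co_N$,
\begin{equation}\label{eq:cover}
\text{each point of $\R^d$ lies within distance $N^2|\Nr(y)|^{1/d}$ of $y\co_N$.}
\end{equation}
Indeed, the discriminant of $K_N$ is at most $N^d$, and so Minkowski's theorem gives a nonzero $z\in y\co_N$ with $|z|_w\le\sqrt N\,|\Nr(y)|^{1/d}$. The elements $z,z\omega_1,\dots,z\omega_{d-1}$ of $y\co_N$ are linearly independent and have $|\cdot|_w$ at most $2|z|_w$. Rounding coordinates in this basis proves \eqref{eq:cover}.

By \eqref{eq:cover} with $y=1$, there is $x\in\co_N$ such that $|\sigma(x)/w_\sigma-N^8|\le N^2$ for all $\sigma$. Being a sum of squares, $\alpha$ has the form $z^2+2\beta$ with $z,\beta\in\co_N$. For $M=\Nr(4x^2)$ we have
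\[\alpha\equiv z^2+(\beta+1)^2+(M-1)(\beta^2+1)\pmod{4x^2\co_N}.\]
As $M-1$ is a sum of four squares, $\alpha$ is congruent to a sum of ten squares $u_1^2+\dots+u_{10}^2$. Reducing the $u_j$ modulo $4x^2$ by means of \eqref{eq:cover}, we may assume that $|u_j|_w\ll N^{18}$. Then
\[\alpha=u_1^2+\dots+u_{10}^2+4\gamma x^2,\]
where $\gamma\in\co_N$ satisfies
\[\sigma(\gamma)=\frac{X+O(N^{36})}{4N^{16}\big(1+O(N^{-6})\big)}=c\,\big(1+O(N^{-6})\big),\qquad c=\Big\lfloor\frac{X}{4N^{16}}\Big\rfloor.\]
For large $N$, Lemma~\ref{lem:flat} applies to $\gamma$, and so $\ell(\alpha)\le8N+14$.
\end{proof}

\begin{thebibliography}{DGMY}

\bibitem[BCIL]{BCIL} C. N. Beli, W. K. Chan, M. I. Icaza, J. Liu, \emph{On a Waring's problem for integral quadratic and Hermitian forms}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5505--5527.

\bibitem[CDLR]{CDLR} M. D. Choi, Z. D. Dai, T. Y. Lam, B. Reznick, \emph{The Pythagoras number of some affine algebras and local algebras}, J. Reine Angew. Math. \textbf{336} (1982), 45--82.

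\bibitem[DGMY]{DGMY} N. Daans, S. Gajovi\'c, S. H. Man, P. Yatsyna, \emph{Pythagoras numbers for infinite algebraic fields}, arXiv:2502.11222.

\bibitem[ES]{ES} F. Eisenbrand, G. Shmonin, \emph{Carath\'eodory bounds for integer cones}, Oper. Res. Lett. \textbf{34} (2006), 564--568.

\bibitem[KY1]{KY1} V. Kala, P. Yatsyna, \emph{Lifting problem for universal quadratic forms}, Adv. Math. \textbf{377} (2021), 107497.

\bibitem[KY2]{KY2} V. Kala, P. Yatsyna, \emph{Even better sums of squares over quintic and cyclotomic fields}, arXiv preprint (2024).

\bibitem[KS]{KS} W. H. Kautz, R. C. Singleton, \emph{Nonrandom binary superimposed codes}, IEEE Trans. Inform. Theory \textbf{10} (1964), 363--377.

\bibitem[KRS]{KRS} J. Kr\'asensk\'y, M. Ra\v ska, E. Sgallov\'a, \emph{Pythagoras numbers of orders in biquadratic fields}, Expo. Math. \textbf{40} (2022); arXiv:2105.08860.

\bibitem[Lo]{Lo} J. H. Loxton, \emph{On the maximum modulus of cyclotomic integers}, Acta Arith. \textbf{22} (1972), 69--85.

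\bibitem[Pe]{Pe} M. Peters, \emph{Quadratische Formen \"uber Zahlringen}, Acta Arith. \textbf{24} (1973), 157--164.

\bibitem[Sc]{Sc} R. Scharlau, \emph{On the Pythagoras number of orders in totally real number fields}, J. Reine Angew. Math. \textbf{316} (1980), 208--210.

\bibitem[Si]{Si} C. L. Siegel, \emph{Darstellung total positiver Zahlen durch Quadrate}, Math. Z. \textbf{11} (1921), 246--275.

\bibitem[Ti]{Ti} M. Tinkov\'a, \emph{On the Pythagoras number of the simplest cubic fields}, arXiv:2101.11384.

\bibitem[Wa]{Wa} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
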